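\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Formation of exact Schwarzschild black holes from a dense set of scalar field collapses in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any smooth, spherically symmetric collapse of a massless scalar field which produces a black hole can be perturbed so that the field switches off in a finite time. The remnant is exactly Schwarzschild, from the singularity out to null infinity. The perturbation of the initial data is smooth, and it is arbitrarily small together with any prescribed number of derivatives. In this model, exact Schwarzschild remnants were known only in specially constructed examples of finite differentiability. As a consequence we obtain, for every mass, $C^\infty$ solutions which are exactly Minkowskian at early times and exactly Schwarzschild at late times.
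\end{abstract}

\maketitle

The dust cloud of Oppenheimer and Snyder \cite{os} leaves behind an exact Schwarzschild black hole. For a spherically symmetric, massless scalar field (the Einstein-scalar model) the situation is different, because the field is scattered by the curvature. D. Christodoulou established the initial value problem for this model and showed that its black holes approach the Schwarzschild one asymptotically \cite{chris}. The approach is expected to be slowed by the power-law tails found by R. H. Price \cite{price}, and the corresponding decay estimates were proved in \cite{dr,gautam}.

G. Oliveira-Neto and F. I. Takakura \cite{ont} asked whether the field may be turned off altogether, leaving a Schwarzschild remnant. They found a family of solutions with a mass parameter $M$ and a field strength $B$, and proposed to obtain the remnant by letting $B\to0$. However, in their coordinates $t=\ln(v/u)$, $\bar t=\ln(uv)$, neither the metric nor the field depends on $\bar t$. Their solutions are therefore the static ones of Fisher and of Janis, Newman and Winicour \cite{jnw}. Since $B$ is a constant of integration, the limit $B\to0$ compares different space-times and does not describe an evolution.

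The strongest result we know on this question is due to C. Kehle and R. Unger \cite{ku}, who used the characteristic gluing introduced in \cite{aretakis,acr}. For each finite $k$ they constructed special $C^k$ solutions, with a regular center, whose exterior is exactly Schwarzschild (or, with a charged field, Reissner--Nordstr\"om) after a finite advanced time. They raised the problem of finding $C^\infty$ examples. The recent extensions \cite{tapia,lee} also have finite regularity. None of these works says how such examples are distributed among all collapses.

Here we show that $C^\infty$ collapses with an exact Schwarzschild remnant exist and are \emph{dense} among all collapses which form a black hole. The data are given on a complete outgoing light cone, and distances are measured by the $L^1$ norms of $\partial_r(r\phi)$ and of all its derivatives. The given collapse may be arbitrarily large, and the perturbation may be taken to vanish near the center. The full statement is collected at the end of the paper.

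One cannot simply cut off the small late-time field, because near the horizon the change is blue-shifted exponentially when it is traced back to the initial cone. We first cancel finitely many transversal derivatives at the horizon with a weak pulse. The remainder can then be removed at an arbitrarily small cost. Finite families of correcting pulses appear in \cite{ku,lee}, gluing on a slice behind the horizon in \cite{limei}, and the use of fast decay to overcome the blue-shift in \cite{dhr}. Exchanging the roles of space and time is a standard device of control theory \cite{li}.

We take the metric in the form
\begin{equation}
ds^2=-2e^{2\sigma(u,v)}du\,dv+r^2(u,v)\,d\Omega^2 ,
\end{equation}
and normalize the field by $R_{\mu\nu}=2\phi_{,\mu}\phi_{,\nu}$. Subscripts $u,v$ denote derivatives. Let $\lambda=r_v$, $\nu=r_u$, $L=\partial_v$ and $Y=\nu^{-1}\partial_u$, so that $Y$ is $d/dr$ along ingoing cones. We define $\kappa$, the Hawking mass $m$ and four further quantities by
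\begin{equation}
\kappa=-\frac{e^{2\sigma}}{2\nu},\quad \lambda=\kappa\Big(1-\frac{2m}{r}\Big),\quad \omega=\frac{2m\kappa}{r^2},\quad \psi=r\phi,\quad \theta=rL\phi,\quad \zeta=rY\phi .
\end{equation}
The Einstein and wave equations become
\begin{equation}\label{out}
Lr=\lambda,\quad L\nu=\omega\nu,\quad Lm=\frac{\theta^2}{2\kappa},\quad L\phi=\frac{\theta}{r},\quad L\zeta=-\omega\zeta-\frac{\theta}{r},
\end{equation}
\begin{equation}\label{in}
Y\kappa=\frac{\kappa\zeta^2}{r},\quad Y\theta=-\frac{\lambda\zeta}{r},\quad Ym=\Big(1-\frac{2m}{r}\Big)\frac{\zeta^2}{2} .
\end{equation}
They imply
\begin{equation}\label{comm}
Y\lambda=\omega,\qquad Y(r\lambda)=\kappa,\qquad YL\psi=\omega\phi,\qquad YL=(L+\omega)Y ,
\end{equation}
and that $\lambda e^{-2\sigma}$ is non-increasing in $v$. On the compact part of the axis $r=0$ that we shall need, we set $u=v$ and $\kappa=1$. Later ingoing cones will be labeled as convenient.

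The initial datum is the function $\alpha(r)=\partial_r(r\phi)$, $0\le r<\infty$, on the cone $C_0=\{u=0\}$. We call it \emph{admissible} if it is smooth and
\begin{equation}\label{norm}
\|\alpha\|_k=\sum_{j=0}^{k}\int_0^\infty|\alpha^{(j)}|\,dr<\infty\qquad\text{for all }k .
\end{equation}
These norms dominate the total variation of $\alpha$ used in \cite{chris}, the uniform norms of the derivatives of $\alpha$ and, by Hardy's inequality, the $L^2$ norm of $r\partial_r\phi$. In particular, the total mass $M_0$ of $C_0$ is finite.

We shall use three standard facts. In them $\ell$ denotes a fixed loss of derivatives, independent of $j$.

(a) The datum has a unique smooth maximal development, which is a past subset of $\{0\le u\le v\}$. If a closed coordinate rectangle lies in it except possibly for its future vertex, and $r$ and $1/r$ are bounded there, then the vertex lies in it too \cite{chris,kommemi}.

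(b) If smooth data on a compact space-like ball converge in $C^j$, their developments converge in $C^{j-\ell}$ on compact subsets of the interior of the limiting development \cite{ringstrom}.

(c) Away from the axis, Eqs. (\ref{out}) and the first two of Eqs. (\ref{in}) form a semilinear hyperbolic system. It may be solved in all four quadrants determined by two crossing null segments. The free data are $r,\phi$ on the ingoing segment, $\kappa,\phi$ on the outgoing one, and $m$ at the crossing. The solution is unique and smooth, exists near both segments, and continues while the unknowns, $1/r$ and $1/\kappa$ stay bounded. A solution on a closed rectangle persists under small changes of the data, with Lipschitz dependence from $C^j$ to $C^{j-\ell}$.

Fact (c) follows from Picard iteration and Gronwall's inequality. The value of $\theta$ on the outgoing segment enters the integral equations for the other unknowns only under integrals in $v$, and at most quadratically. Hence the same proof gives uniform convergence of $r,m,\kappa,\zeta$ and all their $u$-derivatives when the ingoing data converge smoothly, $\kappa=1$ on the outgoing segment, and $\theta$ converges there only in $L^2$.

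Let us locate the horizon. By Eqs. (\ref{out}), $\nu<0$ and $m\ge0$ in the development. If $\lambda\ge0$ at a point, then $\lambda>0$ farther out on its ingoing cone, by Eqs. (\ref{comm}), and so $m\le M_0$ at that point. Suppose that an outgoing cone reaches $r=\infty$. Then so do all earlier ones. Slightly later ones have a point with $r>4M_0$ and $\lambda>0$. From there on they keep $\lambda>0$, they exist for all $v$ by (a), and $\int\omega\,dv\le\int4M_0r^{-2}dr$ bounds $\nu$ on them. They therefore reach infinity as well.

We say that the development \emph{contains a black hole} if some outgoing cone does not reach infinity. This is the case, for instance, if there is a trapped sphere. There is then a first such cone, the horizon $u=u_H>0$. On it $\lambda\ge0$, so it exists for all $v$ by (a), and $r$ is bounded on it. We put $r_*=r(0,u_H)$. This is the initial radius of the ingoing ray which arrives at the center when the horizon is born.

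We now establish five auxiliary results. The first allows us to prescribe the field on the axis.

\medskip
(A) \emph{Consider a smooth solution on a triangle $0\le u\le v\le T$. Every smooth function $f$ close enough in $C^1$ to its axis value $\phi(t,t)$ is the axis value of a unique smooth solution on the triangle. This solution depends continuously on $f$, from $C^j$ to $C^{j-\ell}$, and its value at $(u,v)$ depends only on $f|_{[u,v]}$.}

Put $x=v-u$, $r=x\bar r$, $\psi=x\bar\psi$ and $H=2\kappa\nu m/r^3$. We integrate $r_{uv}=Hr$, $\psi_{uv}=H\psi$ and the equations for $Y\kappa$ and $Lm$ from the axis. With $\phi=\bar\psi/\bar r$, this gives
\begin{gather}
\bar r=1-I(H\bar r),\qquad \bar\psi=\int_0^1f(u+sx)\,ds-I(H\bar\psi),\label{volt}\\
IF=\frac1x\iint_{u\le u'\le v'\le v}(v'-u')F(u',v')\,du'dv',\nonumber\\
\ln\kappa=-\int_u^v\frac{r\phi_u^2}{\nu}(u',v)\,du',\qquad \frac{m}{r^3}=\frac1{\bar r^3}\int_0^1s^2\,\frac{\bar r^2\phi_v^2}{2\kappa}(u,u+sx)\,ds .\nonumber
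\end{gather}
Thus $H(u,v)$ is a locally Lipschitz functional of $(\bar r,\bar\psi)$ in the $C^1$ norm of the triangle with vertex $(u,v)$. Moreover,
\[
|IF|+|\partial IF|\le C\int_0^x\sup_{v'-u'\le x'}|F|\,dx' .
\]
Rescale all the integrals to fixed domains. One then sees that, after $j$ further differentiations, the same bound holds with $\partial^jF$ in place of $F$, up to terms of lower order. So Eqs. (\ref{volt}) are a Volterra system in $x$, and the differentiated systems are linear in their highest derivatives. Picard iteration and Gronwall's inequality give existence, uniqueness, smoothness and continuous dependence.

It remains to check the constraints $e_1=r_v-\kappa(1-2m/r)$ and $e_2=m_u-(1-2m/r)\nu\zeta^2/2$. They vanish on the axis, and the equations already imposed give
\[
\partial_ue_1=\frac{2\kappa}{r}e_2,\qquad \partial_ve_2=-\nu\Big(\frac{\theta\zeta}{\kappa r}+\frac{m\zeta^2}{r^2}\Big)e_1 .
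\]
The last coefficient is $O(x)$, so $|e_2|\le Cx^2\sup|e_1|$. Gronwall's inequality gives $e_1=e_2=0$, which proves (A).

The second result compares outgoing derivatives at different points of an ingoing cone. Let $D=\kappa^{-1}L$, which does not depend on the choice of $v$, and let $J_j=\sum_{i=1}^j|D^i\psi|$.

\medskip
(B) \emph{Suppose that $1/r$, $|m|$, $|\phi|$ and $\int\zeta^2dr/r$ are at most $C$ on an ingoing segment, and that $J_j\le C$ at one of its points $p$. Then on the whole segment}
\begin{equation}\label{jets}
J_j\le C_j\,\big(J_j(p)+E\big),\qquad E=\int|\phi|\,\frac{dr}{r^2},
\end{equation}
\emph{where $C_j$ depends only on $C$ and $j$.}

Choose $v$ so that $\kappa=1$ on the outgoing cone through $p$. By Eqs. (\ref{in}), $\kappa^{\pm1}$ is bounded on the segment. Set $p_i=L^i\psi$ and $q_i=L^i\ln\kappa$, so that the $q_i$ vanish at $p$. Equations (\ref{comm}) give
\[
Yp_{i+1}=(L+\omega)^i(\omega\phi),\qquad Yq_i=(L+\omega)^i(\zeta^2/r).
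\]
We expand these with Eqs. (\ref{out}) and $\theta=p_1-\lambda\phi$. The first right-hand side is $r^{-2}$ times a polynomial in $1/r,m,\kappa^{\pm1},\phi,p_1,\dots,p_i,q_1,\dots,q_i$, which is odd in $(\phi,p_1,\dots,p_i)$. The second is $r^{-2}$ times a polynomial of degree at most two in $\zeta$, whose coefficients are polynomials in the same variables except $q_i$. Integration in $r$ therefore bounds $p_1,q_1,p_2,q_2,\dots$ in turn. By oddness, each $p_i$ with $i\le j$ obeys the linear bound (\ref{jets}). Since $D^i\psi$ is a combination of $p_1,\dots,p_i$ with bounded coefficients, (B) follows.

We note also that $Dr=1-2m/r$ and $Dm=(D\psi-\phi Dr)^2/2$. Hence, on an outgoing cone with $r\ge4m$ and under the same bounds, $J_j$ and $\sum_{i=1}^j|\partial_r^i\psi|$ are comparable whenever either one is bounded.

The third result describes the given collapse at late times. Much sharper estimates are known for more rapidly decaying data \cite{dr,gautam}. We need no rate, and we give a direct proof based on the red-shift argument of \cite{dr}.

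\medskip
(C) \emph{Let the development of an admissible datum contain a black hole, and set $\kappa=1$ on the late part of the horizon. Then $v$ ranges up to $\infty$, and on the horizon $r\to2M$ and $m\to M$ for some $M>0$. Take units with $2M=1$. There is $\delta>0$ such that the part $r\ge1-\delta$ of the late ingoing cones satisfies}
\begin{equation}\label{Q1}
0\le m\le C,\qquad|\phi|\le Cr^{-1/2},\qquad\int\zeta^2\,\frac{dr}{r}\le C ,
\end{equation}
\emph{and, as $v\to\infty$,}
\begin{equation}\label{Q2}
m\to\tfrac12,\quad\phi\to0,\quad\zeta\to0\quad\text{uniformly on bounded ranges of }r .
\end{equation}
\emph{In the same sense $Y^j\phi\to0$ and $D^j\phi\to0$ for all $j$.}

The horizon values $r_H$ and $m_H$ are non-decreasing and bounded, so $\theta_H\in L^2$. Consider the zone $|r-r_H(v)|\le\delta$, $v\ge v_1$, which lies in the development by (a) when $\delta$ is small. Since $|\nu|$ is non-decreasing in $v$, an outgoing ray followed backwards from the zone stays in it until $v=v_1$. Let $Z(v)$ be the supremum of $|\zeta|$ over the zone at time $v$. While $Z\le A$, with $\delta(1+A^2)$ small, Eqs. (\ref{in}) give
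\[
\tfrac12\le\kappa\le2,\qquad|m-m_H|\le C\delta A^2,\qquad|\theta-\theta_H|\le C\delta Z ,
\]
where $C$ is independent of $A$ and $\delta$. If $c\ge0$ is a lower bound for $\omega$ in the zone, the equation for $L\zeta$ gives
\begin{equation}\label{red}
Z(v)\le Z(v_1)e^{-c(v-v_1)}+C\int_{v_1}^ve^{-c(v-v')}\big(|\theta_H|+\delta Z\big)dv' .
\end{equation}

Suppose that the range of $v$ were finite. Taking $c=0$, $A$ large and then $\delta$ small, we would get $Z\le A/2$ throughout. Then $\omega$ and $\nu$ would be bounded in the zone. The cones just before the horizon would never leave the zone, although they reach infinity. So the range of $v$ is infinite.

Now $\int(1-2m_H/r_H)\,dv<\infty$, and the limits of $r_H$ and $2m_H$ must agree. Taking $v_1$ later, we may choose $c>0$ independently of small $\delta$. With $C\delta<c/2$, Eq. (\ref{red}) again gives $Z\le A/2$, and also $Z\to0$. Commuting with $Y$ yields, once the lower derivatives are bounded,
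\[
|LY^j\zeta+(j+1)\omega Y^j\zeta|\le C_j\Big(|\theta|+\sum_{i<j}|Y^i\zeta|\Big).
\]
By induction, all $Y^j\zeta$ tend to zero in the zone.

Next, fix $T$. The data on the outer half of the zone at time $v-T$, and on the horizon during $[v-T,v]$, converge to Schwarzschild data in the sense described after (c). An additive constant in $\phi$ plays no role here. In the Schwarzschild space-time, the outgoing ray from $r=1+\delta$ passes any given radius if $T$ is large. Hence $m\to\frac12$ and $Y^j\zeta\to0$ on every bounded range of $r$.

For $r\ge4M_0$ we have $Ym\ge\zeta^2/4$, so $\int\zeta^2dr\le4M_0$ there. Integrating inwards from $C_0$, where $|\psi|\le\|\alpha\|_0$, gives $|\phi|\le Cr^{-1/2}$. Together with $\zeta\to0$, this implies $\phi\to0$. After a decrease of $\delta$ we have Eqs. (\ref{Q1}) and (\ref{Q2}). Finally, apply (B) with $p$ on $C_0$. There $J_j(p)\to0$ by Eq. (\ref{norm}), and $E\to0$ by dominated convergence. Thus $D^j\phi\to0$, and (C) is proved.

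The fourth result shows that what we prescribe near the late horizon costs little on the initial cone. Consider a sequence of problems of type (c) with $u=-\rho$, where $\rho_n\le\rho\le R_n$ and $R_n\to\infty$. On $v=0$ let $r=\rho$, and let the data satisfy Eqs. (\ref{Q1}) and (\ref{Q2}) as $n\to\infty$. On the inner cone $\rho=\rho_n$ assume one of the following:

(i) $\rho_n=2$, $0\le v\le1$, and $\kappa\to1$, $\phi\to0$ in $C^\infty$;

(ii) $\rho_n=2m\to1$, $0\le v<\infty$, and $\kappa=1$, $\phi=0$.

\medskip
(D) \emph{For large $n$ the solution exists on the whole region, and Eqs. (\ref{Q1}) hold uniformly on its ingoing segments. On the outer cone $\rho=R_n$ all the integrals $\int|\partial_r^j\psi|\,dr$, $j\ge1$, are finite, and each tends to zero as $n\to\infty$. In case (ii) the outer cone reaches infinity.}

Let $w(\rho)=1-2m(\rho,0)/\rho$ and $y=\rho-\rho_n$. For $\rho\ge2$, $w$ has a positive lower bound. In case (ii), $(\rho w)'=1-w\zeta^2$ gives $\rho w=(1+o(1))y$ for $\rho\le2$. As long as the solution exists, the signs in Eqs. (\ref{out})--(\ref{comm}) give
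\[
m\ge\tfrac14,\qquad\kappa\ge\tfrac12,\qquad|\nu|\ge1,\qquad r\ge\rho,\qquad 0<\lambda\le\kappa\quad(y>0).
\]
The quantity $\gamma=|\nu|/(1-2m/r)$ satisfies $L\ln\gamma=\theta^2/(r\lambda)$. Hence
\begin{equation}
W:=m\gamma w=m\exp\int_0^v\frac{\theta^2}{r\lambda}\,dv' .
\end{equation}
This function is continuous up to the inner cone. Indeed, in case (ii) the ratios $\theta/y$ and $y/\lambda$ are bounded on compact intervals of $v$. We assume, on an interval $0\le v\le v_*$, that
\begin{equation}\label{boot}
W\le\tfrac35\quad\text{for }\rho\le2\ \ \text{[case (ii) only]},\qquad W\le A\quad\text{for }\rho\ge2 ,
\end{equation}
and we improve these bounds. The terms $o(1)$ below refer to $n\to\infty$ with $A$ fixed, and are uniform in $v_*$. Define
\[
P(\rho)=\int_0^{v_*}|\psi_v|\,dv,\qquad \Psi(\rho)=|\psi(\rho,0)|+P(\rho),\qquad K(\rho)=\int_0^{v_*}\frac{\omega|\nu|}{r}\,dv=\int\frac{2m\gamma}{r^3}\,dr .
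\]
Then $|\psi|\le\Psi$ and $K\le\sup_vW/(w\rho^2)$. Thus $K\le2/(3y)$ for $\rho<2$ and $K\le CA/\rho^2$ for $\rho\ge2$. The equation $YL\psi=\omega\phi$ gives
\begin{equation}\label{P}
P(\rho)\le P(\rho_n)+\int_{\rho_n}^\rho K\Psi\,d\rho' .
\end{equation}

In case (ii), $P(\rho_n)=0$ and $|\psi(\rho,0)|\le o(1)y$ for $\rho\le2$. The finite number $Q=\sup_{\rho\le2}P/y$ then satisfies $Q\le\frac23(Q+o(1))$. Hence $\Psi\le o(1)y$ for $\rho\le2$. In both cases, therefore, $P(2)\to0$. Also $\int_2^{R_n}|\psi(\rho,0)|\rho^{-2}d\rho\to0$ by dominated convergence. Gronwall's inequality applied to Eq. (\ref{P}) for $\rho\ge2$ now yields
\begin{equation}\label{small}
\sup P\to0,\qquad\int K\Psi\,d\rho\to0,\qquad\sup\frac{\Psi}{\rho}\to0,\qquad\Psi\le C\rho^{1/2},
\end{equation}
where, for large $n$, $C$ is independent of $A$. In particular $\sup|\phi|\to0$ and $|\phi|\le Cr^{-1/2}$.

Since $Y\psi_v=\phi\,Y\lambda$ and $Y\lambda>0$, integration from the inner cone gives $|\psi_v|\le o(1)\lambda$. So $\theta=\psi_v-\lambda\phi$ obeys the same bound. Using $\lambda\,dv=dr$, we get
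\[
\int\frac{\theta^2}{r\lambda}\,dv\le o(1)\frac{P+\Psi}{\rho}=o(1),\qquad
\int\frac{\theta^2}{2\kappa}\,dv\le\int\Big(\frac{\psi_v^2}{\lambda}+\lambda\phi^2\Big)dv\le o(1)P+\frac{\Psi^2}{\rho}.
\]
Thus $W\le\frac12+o(1)$ for $\rho\le2$, and $W\le C'$ everywhere, with $C'$ independent of $A$. The choice $A=2C'$ improves Eq. (\ref{boot}).

Next, $\zeta=\psi_\rho/|\nu|-\phi$ and $|\psi_\rho(\rho,v)-\psi_\rho(\rho,0)|\le K\Psi$. On each ingoing segment, therefore,
\[
\int\zeta^2\frac{dr}{r}\le4\int\big(\psi_\rho(\rho,0)^2+K^2\Psi^2\big)\frac{d\rho}{\rho}+2\int\phi^2\frac{dr}{r}\le C .
\]
This completes Eqs. (\ref{Q1}) and bounds $\kappa$, hence $\lambda$, $\omega$ and $\theta$. Equations (\ref{out}) bound the other unknowns on finite intervals of $v$. By (c) the solution exists on the whole region.

Finally, $r^{-2}\le4\omega$, so the quantity $E(v)$ of Eq. (\ref{jets}) satisfies
\[
\int E\,dv\le4\int K\Psi\,d\rho\to0 .
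\]
Apply (B) with $p$ on the inner cone. There $J_j\to0$ uniformly in case (i), and $J_j=0$ in case (ii). On the outer cone $r\ge4m$ and $\lambda^{\pm1}$ is bounded. Integration of Eq. (\ref{jets}) in $v$ then proves (D).

The fifth result concerns the linear wave equation on the Schwarzschild space-time with $2M=1$ and $\kappa=1$. It is an instance of the linear gluing studied by Aretakis \cite{aretakis}, and we verify it directly.

\medskip
(E) \emph{Let $\phi$ vanish on $v=0$ and equal $b\in C_c^\infty(0,1)$ on the horizon. For every $N$, the map from $b$ to the value of $(Y\phi,\dots,Y^N\phi)$ on the horizon at $v=1$ is onto $\mathbb R^N$.}

In the coordinates $(v,r)$ the wave equation is $r\partial_v\partial_r(r\phi)+\partial_r\big(r(r-1)\partial_r\phi\big)=0$. Let $c_j(v)$ be the Taylor coefficients of $\phi$ at $r=1$. Their Laplace transforms are $\hat c_j=G_j(s)\hat b$, where $G_{-1}=0$, $G_0=1$ and
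\begin{equation}\label{rec}
(j+1)(s+j+1)G_{j+1}+\big[(2j+1)s+j(j+1)\big]G_j+js\,G_{j-1}=0 .
\end{equation}
So $G_j$ is rational and bounded at infinity, with at most simple poles at $-1,\dots,-j$.

We claim that $G_n$ does have a pole at $-n$. Otherwise, Eqs. (\ref{rec}) with $s=-n$ and $j=0,\dots,n-1$ would be a homogeneous $n\times n$ system for $G_0,\dots,G_{n-1}$. In row $j$ the diagonal entry has modulus $(2j+1)n-j(j+1)$. The moduli of the other entries add up to $(2j+1)n-(j+1)^2$, which is smaller. The matrix is then invertible, and this contradicts $G_0=1$.

By partial fractions,
\[
c_j(1)=\sum_{n=1}^j\big(\mathrm{Res}_{s=-n}G_j\big)\int_0^1e^{-n(1-v)}b(v)\,dv,\qquad j\ge1 .
\]
The matrix of residues is triangular with non-zero diagonal, and the exponentials are linearly independent. This proves (E). We fix $b_1,\dots,b_N$ whose images are the standard basis of $\mathbb R^N$.

We can now carry out the construction. Let $S_0$ be the development of an admissible datum $\alpha$, and suppose that it contains a black hole. By scaling we take $2M=1$. Fix $k$ and $r_0<r_*$. Only finitely many losses of derivatives will occur, each independent of $N$, and we let $\ell$ stand for their total. We fix $N\ge k+\ell+3$.

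By a \emph{polar slice} we mean an integral curve of $\nabla r$ in a region where $2m<r$. It is a smooth space-like hypersurface, also at a regular center. We choose axis times $t_1<t_2<u_H<t_3$ close to $u_H$. They can be chosen so that $r(0,t_1)>r_0$ and the polar slice from the axis point $t_3$ extends beyond the cone $u=t_1$.

In the first step we cancel $N$ transversal derivatives. Take $V$ large and $(\rho,a)$ in a small closed ball around $(1,0)\in\mathbb R\times\mathbb R^N$. Consider the outgoing cone through the sphere of radius $\rho$ on $v=V$. Parametrize it by $\tau$, with $\kappa=1$ and $\tau=0$ at $v=V$. For $0\le\tau\le1$ replace the field $\phi_0(\tau)$ of $S_0$ on this cone by
\begin{equation}
\phi=\chi(\tau)\phi_0(\tau)+\sum_{i=1}^Na_ib_i(\tau),
\end{equation}
where $\chi$ is smooth, equal to $1$ near $0$ and to $0$ near $1$. We keep $\kappa=1$ on the cone and keep the data on $v=V$. Solving by (c), we define $F_V(\rho,a)$ as the value of $(r-2m,Y\phi,\dots,Y^N\phi)$ on this cone at $\tau=1$.

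By (C) and (c), as $V\to\infty$ the continuous maps $F_V$ converge uniformly to the smooth map $F_\infty$ obtained from Schwarzschild data on $v=V$ and $\phi_0=0$. We have $F_\infty(1,0)=0$. At this point the differential of $F_\infty$ is $\mathrm{diag}(e,1,\dots,1)$. Indeed, for $a=0$ the field vanishes and $dr/d\tau=1-1/r$, while the metric is even in $a$ and the linearized field is that of (E). By the invariance of the Brouwer degree, $F_V$ has zeros $(\rho_V,a_V)\to(1,0)$.

Let $u=u_1$ be the cone selected by such a zero, and let $v=V_1$ denote $\tau=1$. Since $|\nu|$ is bounded below in the zone used in (C), $u_1\to u_H$. So $t_2<u_1<t_3$ for large $V$. By (c), the new solution exists from slightly inside $u=u_1$ out to the cone which has $r=2$ at $v=V$, and it converges smoothly there to the Schwarzschild solution. By case (i) of (D), it extends out to $C_0$. It coincides with $S_0$ near $v=V$, so it joins the part $v\le V$ of $S_0$ into a smooth solution $S_1$.

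As $V\to\infty$, the new part of $C_0$ contributes $o(1)$ to the norm (\ref{norm}). The data of $S_1$ on $v=V_1$, $u\le u_1$, satisfy Eqs. (\ref{Q1}) and (\ref{Q2}), by (D) and (c). By construction,
\begin{equation}\label{flat}
r=2m\ \text{ at }(u_1,V_1),\qquad\phi(u,V_1)=O(|u-u_1|^{N+1}).
\end{equation}

In the second step we remove the field near the sphere $(u_1,V_1)$. Here $V$ is fixed, constants may depend on it, and a new parameter $\eta$ tends to zero. Let $p$ be the point where the polar slice from $t_3$ meets $u=u_1$, and let $r_p$ and $m_p$ be its radius and mass in $S_1$. We change the data on the cones $u=u_1$ and $v=V_1$ as follows.

On $u=u_1$ we keep the functions $\kappa(v)$, $\phi(v)$ and the value $r(p)=r_p$, but set $m(p)=m_p+\eta^2$. This small surplus will allow us to fill in a regular center. Equations (\ref{out}) determine $r$ and $m$ along the cone. On $v=V_1$ we keep $\nu$, and multiply $\phi$ by a fixed smooth function of $(u-u_1)/\eta$ which vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$.

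By Eq. (\ref{flat}), the data change by $O(\eta^2)$ in $C^{N-1}$. So (c) gives a smooth solution $S_2$ on a fixed rectangle $[0,u_1+\delta_1]\times[t_3,V_1]$, with $u_1+\delta_1<t_3$. It differs from $S_1$ by $O(\eta^2)$ in $C^{N-\ell}$.

On the segment $v=V_1$, $|u-u_1|\le\eta$, the field vanishes and $m$ is a constant $\tilde M$. At its midpoint $r-2\tilde M=O(\eta^2)$, while $\nu$ stays away from zero. Hence $r=2\tilde M$ at an interior point
\begin{equation}\label{newhor}
\tilde u=u_1+O(\eta^2).
\end{equation}
The field also vanishes on $u=u_1$ near $V_1$. By uniqueness, $S_2$ is exactly Schwarzschild for $|u-u_1|\le\eta$ and $v$ near $V_1$.

We must now supply $S_2$ with a center. The free data on a polar slice are $\phi(r)$ and $\Pi(r)=(\phi_v/\lambda-\phi_u/\nu)/2$. The second fundamental form is determined algebraically by these and by $m$. With $X=(d\phi/dr,\Pi)$, Eqs. (\ref{out}) and (\ref{in}) give the remaining constraint, $d(r-2m)/dr=1-(r-2m)r|X|^2$. Its solution with a regular center is
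\begin{equation}\label{polar}
r-2m(r)=\int_0^r\exp\Big(-\int_{r'}^r z\,|X(z)|^2dz\Big)dr' .
\end{equation}

Let $X_1$ and $X_2$ be the data of $S_1$ and $S_2$ on their polar slices through $p$, taken out to a fixed radius beyond the cone $u=t_1$. For small $d<r_p/2$, $X_2$ is defined for $r\ge r_p-d$, and $X_2-X_1=O(\eta^2)$. Let $0\le\beta\le1$ be smooth, equal to $0$ for $r\le r_p-d$ and to $1$ for $r\ge r_p-d/2$. Choose a non-zero $g\in C_c^\infty(0,r_p/2)$ whose product with the first component of $X_1$ is non-negative. Put
\begin{equation}
X=X_1+\beta\,(X_2-X_1)+(sg,0),\qquad s\ge0 .
\end{equation}
We let $\phi$ agree with the field of $S_2$ at $r_p$, and define $m$ by Eq. (\ref{polar}).

For $s=0$ we have $|m(r_p)-m_p|\le Cd\eta^2$, with $C$ independent of $d$. We fix $d$ with $Cd<1$, so that $m(r_p)<m_p+\eta^2$. For any fixed $s>0$, Eq. (\ref{polar}) shows that the limit of $m(r_p)$ as $\eta\to0$ is strictly greater than $m_p$. By the intermediate value theorem there are values $s=s(\eta)\to0$ with $m(r_p)=m_p+\eta^2$.

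The resulting data are smooth on a ball. They agree with those of $S_2$ for $r\ge r_p-d/2$, and they converge to those of $S_1$ in $C^{N-\ell}$. To the past of the slice we replace $S_2$ by their backward development, given by (b). For small $\eta$ the two solutions have the same Cauchy data on the part $u\le u_1+2\eta$ of the slice, so they join smoothly there. We obtain a smooth solution with a regular center on
\[
t_1\le u\le u_1+\eta,\qquad u\le v\le V_1 ,
\]
which we still call $S_2$. We relabel its cones so that our conventions on the axis hold and $u_1$ keeps its label. It converges to $S_1$ in $C^{N-\ell}$.

In the third step we connect $S_2$ with the undisturbed early solution. Let $f$ interpolate, by a fixed cut-off function, between the axis value of $S_0$ on $[0,t_1]$ and that of $S_2$ on $[t_2,u_1]$. By (A), it generates a solution on $0\le u\le v\le u_1$ which equals $S_0$ for $v\le t_1$ and $S_2$ for $u\ge t_2$.

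Choose $t_2<t'<t''<u_1$. We solve problem (c) on $[0,t']\times[t'',V_1]$, with data from the triangle on $v=t''$ and from $S_2$ on $u=t'$. The triangle, this rectangle and the part $u\ge t_2$ of $S_2$ agree on their overlaps, by uniqueness. They form a smooth solution $S_3$ on $0\le u\le u_1+\eta$, $u\le v\le V_1$. As $\eta\to0$ it converges to $S_1$ in $C^{N-\ell}$.

We now choose $\eta$ as a function of $V$, so small that two conditions hold as $V\to\infty$. First, passing from $S_1$ to $S_3$ changes the datum on $C_0$, $v\le V_1$, by $o(1)$ in the norm (\ref{norm}). Second, the data of $S_3$ on $v=V_1$, $u\le\tilde u$, still satisfy Eqs. (\ref{Q1}) and (\ref{Q2}). In particular $\tilde M\to\frac12$.

In the last step we prescribe $\phi=0$ on $u=\tilde u$ for all $v\ge V_1$. By Eq. (\ref{newhor}) we are in case (ii) of (D), which extends $S_3$ to $0\le u\le\tilde u$, $v\ge V_1$. The field already vanishes on $u=\tilde u$ just before $V_1$. So the data on this cone are smooth, and by (c) the solution is smooth across $v=V_1$.

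We have thus defined an admissible datum $\tilde\alpha$ on the whole of $C_0$, equal to $\alpha$ for $r\le r_0$. For $v\le V$ the difference $\tilde\alpha-\alpha$ has norm $o(1)$ by the choice of $\eta$. For $v\ge V$ the norm of $\tilde\alpha$ is $o(1)$ by the two applications of (D), and that of $\alpha$ is $o(1)$ because $r(0,V)\to\infty$. Hence $\|\tilde\alpha-\alpha\|_k\to0$.

By uniqueness, the development of $\tilde\alpha$ contains the solution we have constructed. It carries Schwarzschild data of mass $\tilde M$ on the cone $u=\tilde u$, $v\ge V_1$, and on a segment $U\le u\le U'$ of $v=V_1$ with $U<\tilde u<U'$. It is therefore exactly Schwarzschild for $U\le u\le U'$, $v\ge V_1$, and its horizon is $u=\tilde u$. The cone $u=U'$ lies inside the black hole and reaches $r=0$ at a finite time $v=V'$. Since the development is a past set, it has no points with $u\ge U'$ and $v\ge V'$. Putting the steps together, we have proved the following.

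\medskip
\noindent\textbf{Theorem.} \emph{Let $\alpha$ be an admissible datum whose development contains a black hole, of final mass $M$. For every $k$, every $\varepsilon>0$ and every $r_0<r_*$ there is an admissible, hence $C^\infty$, datum $\tilde\alpha$ with}
\[
\tilde\alpha=\alpha\ \text{ on }[0,r_0],\qquad\|\tilde\alpha-\alpha\|_k<\varepsilon ,
\]
\emph{whose development has the following properties. It contains a black hole, with horizon $u=\tilde u$. For some $U<\tilde u$ and some finite $V'$, the scalar field vanishes on the whole region $u\ge U$, $v\ge V'$. The metric there is exactly Schwarzschild, with a mass $\tilde M$ such that $|\tilde M-M|<\varepsilon$. This region contains the late part of the horizon, and extends to null infinity and to the singularity $r=0$.}
\medskip

Let us draw two consequences. The first is the process sought in \cite{ont}, from Minkowski space-time to a Schwarzschild remnant, within a single solution. Christodoulou \cite{chris91} proved that a trapped sphere forms if a sufficiently thin shell $r_1\le r\le r_2$ of $C_0$ satisfies $2(m_2-m_1)/r_2>C\delta_0\ln(1/\delta_0)$. Here $\delta_0=r_2/r_1-1$ and $C$ is an absolute constant. On $C_0$, Eq. (\ref{polar}) holds with $|X|=|\partial_r\phi|$. So the condition is met by any smooth field supported in such a shell, once it is multiplied by a large constant. We apply the theorem to this datum, with $0<r_0<\min(r_1,r_*)$, and rescale. \emph{For every $M>0$ we obtain a $C^\infty$ solution which is exactly Minkowskian at early advanced times and leaves an exact Schwarzschild black hole of mass $M$.}

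The second consequence concerns space-like data. Take the part $u\ge U$ of one of these solutions, and attach to it the Schwarzschild region $u<U$, $v\ge V'$. Draw a space-like slice which leaves the axis smoothly at a time between $U$ and $\tilde u$. Let it stay in $u>U$ until $v>V'$, and then run to spatial infinity, ending along a surface of constant Schwarzschild time. On it $\lambda>0$ and $\nu<0$. \emph{We obtain $C^\infty$, asymptotically flat Cauchy data on $\mathbb R^3$, lying outside the black hole and free of trapped and anti-trapped spheres, whose future development is exactly Schwarzschild, with any prescribed mass, for all $v\ge V'$.} This solves the regularity problem of Kehle and Unger \cite{ku} in the uncharged case.

Finally, the theorem asserts density and not stability, so it does not conflict with Price's law. The perturbation contains a weak incoming tail which is tuned to cancel the backscattered radiation, and we expect a further generic perturbation to restore the power-law decay. We have not treated charged fields or collapse without spherical symmetry.

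\end{document}
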